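\documentclass[12pt,preprint]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{_\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capty}{cap}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{frontmatter}

\title{A short proof of the $\delta'$-limit for a thin Neumann waveguide with a window}
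\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cardone and Khrabustovskyi showed that the Neumann Laplacian on two tubes of width $\eps$, joined through a small window, converges in a norm resolvent sense to a one-dimensional operator with a $\delta'$-interaction. We give a short proof based on orthogonal projections and the mean value property of harmonic functions. It treats all window sizes at once and improves the error term $\eps^{1/2}$ to $\eps$, with a logarithmic factor in dimension two. We also show that a term $|\gamma\e-\gamma|$, which occurs in the original proof but not in the original statement, cannot be omitted.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

This paper concerns the approximation of a point interaction on the line by Laplacians on thin domains. The \emph{$\delta'$-interaction} of strength $\beta$ at the origin is given by the conditions
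\[
f'(-0)=f'(+0),\qquad f(+0)-f(-0)=\beta f'(\pm0).
\]
It is one of the basic solvable models of quantum mechanics \cite{AGHH05}. Approximations by triples of $\delta$-potentials and by regular potentials were constructed in \cite{CS98,ENZ01}.

A purely geometric approximation was found by Cardone and Khrabustovskyi \cite{CK}. They divide a tube of width $\eps$ by a wall with a small window and impose Neumann conditions. Let $\gamma\e$ be the capacity of the window divided by the area of the cross-section. Their main result \cite[Th.~2.1]{CK} says that if $\gamma\e\to\gamma\in[0,\infty]$, then the resolvent converges in norm to that of the $\delta'$-interaction of strength $4/\gamma$, with an explicit rate.

The proof in \cite{CK} uses Post's scheme for operators in varying Hilbert spaces \cite{P06}. For $\gamma<\infty$ it cuts off the capacity potential of the window and estimates the resulting remainders with the help of pointwise bounds on this potential and its gradient. For $\gamma=\infty$ it needs a second construction. The closest later results we know are the operator estimates for Neumann sieves \cite{K22,K24}. They rely on the same scheme, with correctors that solve local capacity problems near the holes.
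\medskip

Our argument has two steps.
\begin{enumerate}
\item The Riesz representation theorem provides a function $w\e$ with zero cross-sectional means and a number $\beta\e\ge0$ with the following property. If $f$ satisfies the $\delta'$-conditions of strength $\beta\e$, then $f-f'(0)w\e$ is in the domain of the Neumann Laplacian, and its Laplacian is \emph{exactly} $f''$. This gives a resolvent estimate of order $\eps$, whatever the window.
\item The number $\beta\e$ is close to $4/\gamma\e$. To see this we compare both with the capacity of the window relative to a ball inside the tube, by splitting test functions into orthogonal parts.
\end{enumerate}
No abstract convergence scheme is needed, the capacity potential never appears, and finite and infinite $\gamma$ are handled together. The rate obtained is better than the one in \cite{CK}. One correction to the statement of \cite[Th.~2.1]{CK} is necessary; it is explained in Remark~\ref{rem}.

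The ideas behind both steps have a long history. The number $\beta\e$ is a version of the \emph{blockage coefficient}, or additional resistance, of a constriction, and $w\e$ is the associated boundary layer; see, e.g., \cite{HH16,S21}. Variational bounds for the resistance of an aperture go back to Rayleigh \cite{R96}, see also \cite{L13}. Capacity relative to a ball of the size of a cell is used in \cite{K22}, and splitting off a harmonic part is Weyl's method of orthogonal projection \cite{W40}. Our contribution is to combine these ideas into a direct proof.

Section~\ref{sec2} contains the setting and the statements. Section~\ref{sec3} collects three elementary facts, and the proofs are given in Section~\ref{sec4}.

\section{Setting of the problem and the main result}\label{sec2}

The setting is that of \cite{CK}. Let $n\ge2$ and write $x=(\tilde x,z)\in\R^{n-1}\times\R$. Let $\tilde S,\tilde D\subset\R^{n-1}$ be bounded Lipschitz domains such that
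\[
\tilde D\subset\{|\tilde x|\le r\}\subset\tilde S
\]
for some $r>0$. Let $0<d\e\le\eps<1$ and $-\infty\le L^-<0<L^+\le\infty$. We put $\Omega=(L^-,L^+)$, $\tilde S\e=\eps\tilde S$ and
\begin{gather*}
\Omega\e^-=\tilde S\e\times(L^-,0),\qquad \Omega\e^+=\tilde S\e\times(0,L^+),\qquad D\e=(d\e\tilde D)\times\{0\},\\
\Omega\e=\Omega\e^-\cup\Omega\e^+\cup D\e .
\end{gather*}
Let $m\e$ be the $(n-1)$-dimensional measure of $\tilde S\e$, and
\[
\gamma\e=\frac{\capty(D\e)}{m\e},\qquad \capty(D\e)=\inf_\psi\int_{\R^n}|\nabla\psi|^2\dd x>0 .
\]
The infimum is over $\psi\in\CC_0^\infty(\R^n)$ equal to $1$ near $D\e$. For $n=2$ one also requires that $\psi$ be supported in the open unit disc, which is assumed to contain $\overline{D\e}$.

Let $V\e$ and $V$ be measurable functions on $\Omega\e$ and $\Omega$ with values in a fixed interval $[0,V_*]$. We write $\|V\e-V\|_\infty$ for the essential supremum of $|V\e(\tilde x,z)-V(z)|$. The operator $\A\e$ in $\LL^2(\Omega\e)$ is generated by the form
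\[
\int_{\Omega\e}\left(|\nabla u|^2+V\e|u|^2\right)\dd x,\qquad u\in\HH^1(\Omega\e).
\]

For $\gamma\in[0,\infty]$ let $\A^\gamma$ be the non-negative self-adjoint operator in $\LL^2(\Omega)$ acting as $-f''+Vf$ on $\Omega\setminus\{0\}$. Its domain consists of the functions $f\in\HH^2(\Omega\setminus\{0\})$ which satisfy the Neumann condition at the finite endpoints of $\Omega$ and
\begin{equation}\label{coupling}
f'(-0)=f'(+0)=:f'(0),\qquad [f]:=f(+0)-f(-0)=4\gamma^{-1}f'(0).
\end{equation}
The last condition means $f'(0)=0$ if $\gamma=0$, and $[f]=0$ if $\gamma=\infty$.

We compare the resolvents $R\e=(\A\e+\Id)^{-1}$ and $R^\gamma=(\A^\gamma+\Id)^{-1}$ by means of the isometry $J\e\colon\LL^2(\Omega)\to\LL^2(\Omega\e)$ and its adjoint $\check J\e$,
\[
(J\e f)(\tilde x,z)=m\e^{-1/2}f(z),\qquad (\check J\e u)(z)=m\e^{-1/2}\int_{\tilde S\e}u(\tilde x,z)\dd\tilde x .
\]
Finally, we set
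\[
\tau(\gamma)=\frac{4}{4+\gamma}\in[0,1],\qquad
\ell\e=\begin{cases}\eps,&n\ge3,\\ \eps(1+|\ln\eps|),&n=2.\end{cases}
\]
The letters $C,c$ stand for positive constants that depend only on $n$, $\tilde S$, $r$, $L^\pm$ and $V_*$. In particular, they are independent of $\eps$, $d\e$ and $\gamma$.

\begin{theorem}\label{th1}
For every $\gamma\in[0,\infty]$,
\begin{equation}\label{main}
\|R\e-J\e R^\gamma\check J\e\|\le\delta\e^\gamma:=\|V\e-V\|_\infty+C\left(\ell\e+|\tau(\gamma\e)-\tau(\gamma)|\right).
\end{equation}
Consequently,
\begin{equation}\label{main2}
\|R\e J\e-J\e R^\gamma\|=\|\check J\e R\e-R^\gamma\check J\e\|\le\delta\e^\gamma .
\end{equation}
\end{theorem}

The last term of $\delta\e^\gamma$ has the right order.

\begin{proposition}\label{prop}
For every $\gamma\in[0,\infty]$,
\[
\|R\e J\e-J\e R^\gamma\|\ge c\,|\tau(\gamma\e)-\tau(\gamma)|-\|V\e-V\|_\infty-C\ell\e .
\]
\end{proposition}

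\begin{remark}\label{rem}
Let $\gamma=\lim_{\eps\to0}\gamma\e$. For small $\eps$ we have
\begin{equation}\label{old}
\delta\e^\gamma\le\|V\e-V\|_\infty+C
\begin{cases}
\eps^{1/2}|\ln\eps|+|\gamma\e-\gamma|,&\gamma<\infty,\ n=2,\\
\eps^{1/2}+|\gamma\e-\gamma|,&\gamma<\infty,\ n\ge3,\\
\eps^{1/2}+\gamma\e^{-1/2},&\gamma=\infty,
\end{cases}
\end{equation}
since $\tau$ is Lipschitz and $\tau(\gamma\e)\le\gamma\e^{-1/2}$. The proof in \cite{CK} bounds the two norms in \eqref{main2} by $4$ and $6$ times the right-hand side of \eqref{old}. Thus Theorem~\ref{th1} contains that result.

The term $|\gamma\e-\gamma|$ comes from \cite[Lemma~4.3]{CK}, but it is missing from the statement of \cite[Th.~2.1]{CK} in the arXiv version. Without it the statement is false. Indeed, take $n=3$, $V\e=V=0$ and $d\e=\eps^2(1+\eps^{1/4})$. By scaling, $\gamma\e=\gamma(1+\eps^{1/4})$ with some $\gamma\in(0,\infty)$. Proposition~\ref{prop} then gives $\|R\e J\e-J\e R^\gamma\|\ge c'\eps^{1/4}$ for some $c'>0$ and all small $\eps$.
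\end{remark}

Since \eqref{main} compares two operators in the same space (cf.\ \cite{PZ22} on this form of resolvent convergence), the convergence of spectra established in \cite{CK} follows at once. We write $\dist_{\rm H}$ for the Hausdorff distance.

\begin{corollary}\label{cor}
One has $\dist_{\rm H}(\sigma(R\e),\sigma(R^\gamma))\le\delta\e^\gamma$. If $\Omega$ is bounded, then the $k$-th eigenvalues $\lambda_{k,\eps}$ of $\A\e$ and $\lambda_k^\gamma$ of $\A^\gamma$, counted with multiplicity, satisfy
\[
\left|(\lambda_{k,\eps}+1)^{-1}-(\lambda_k^\gamma+1)^{-1}\right|\le\delta\e^\gamma,\qquad k\in\mathbb{N}.
\]
\end{corollary}

\section{Preliminaries}\label{sec3}

\subsection{Averaging over cross-sections}

From now on, \emph{all $\LL^2$-norms and scalar products on subsets of $\R^n$ are taken with respect to the measure $m\e^{-1}\dd x$}. The unitary map $u\mapsto m\e^{1/2}u$ onto the renormalized space leaves $\A\e$ unchanged. It turns $J\e$ into the inclusion of $\LL^2(\Omega)$ as the functions of $z$ alone, and $\check J\e$ into the orthogonal projection
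\[
(Pu)(z)=\frac1{m\e}\int_{\tilde S\e}u(\tilde x,z)\dd\tilde x
\]
onto these functions. In this normalization $\gamma\e=\inf_\psi\|\nabla\psi\|^2$.

Let $\W=\HH^1(\Omega\e^-\cup\Omega\e^+)$. Derivatives of $u\in\W$ are taken separately in the two tubes, and $[u]=u(\cdot,+0)-u(\cdot,-0)$ denotes the jump of the traces. Then
\[
\HH^1(\Omega\e)=\{u\in\W:\ [u]=0\text{ a.e.\ on }D\e\}.
\]
Since $(Pu)'=P\partial_zu$, the projection $P$ maps $\W$ into itself and is orthogonal for the Dirichlet integral too:
\begin{equation}\label{orth}
(\nabla Pu,\nabla v)=(\nabla u,\nabla Pv),\qquad
\|\nabla u\|^2=\|(Pu)'\|^2+\|\nabla(u-Pu)\|^2
\end{equation}
for $u,v\in\W$. The Poincar\'e inequality on the cross-sections gives
\begin{equation}\label{poinc}
\|u-Pu\|\le C\eps\|\nabla u\|,\qquad u\in\W .
\end{equation}

\subsection{Dependence on the coupling constant}

For $f\in\dom(\A^\gamma)$ and $k\in\HH^1(\Omega\setminus\{0\})$, integration by parts gives
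\begin{equation}\label{green}
(-f'',k)=(f',k')+f'(0)\overline{[k]} .
\end{equation}
The next lemma is a quantitative form of Krein's resolvent formula.

\begin{lemma}\label{lem-1d}
Let $\gamma_1,\gamma_2\in[0,\infty]$ and $\tau_i=\tau(\gamma_i)$. Then
\[
c|\tau_1-\tau_2|\le\|R^{\gamma_1}-R^{\gamma_2}\|\le C|\tau_1-\tau_2| .
\]
\end{lemma}

\begin{proof}
Let $f_i=R^{\gamma_i}g_i$ and $b_i=[f_i]+f_i'(0)$. Condition \eqref{coupling} says that $[f_i]=\tau_ib_i$ and $f_i'(0)=(1-\tau_i)b_i$. Hence \eqref{green} yields
\[
\big((R^{\gamma_1}-R^{\gamma_2})g_1,g_2\big)=(f_1,g_2)-(g_1,f_2)
=[f_1]\overline{f_2'(0)}-f_1'(0)\overline{[f_2]}=(\tau_1-\tau_2)\,b_1\overline{b_2}.
\]
The upper bound follows from $|b_i|\le C(\|f_i\|+\|f_i''\|)\le C\|g_i\|$. For the lower bound, fix $\chi\in\CC_0^\infty(\Omega)$ equal to $1$ near $0$ and take $f_i=\big((1-\tau_i)z+\frac12\tau_i\sgn z\big)\chi$. Then $b_i=1$ and $\|g_i\|\le C$.
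\end{proof}

\subsection{Test functions for the capacity}

We recall a standard density property. It is the only place where the regularity of $\tilde D$ is used.

\begin{lemma}\label{lem-dens}
Let $B\supset\overline{D\e}$ be an open ball. Every $v\in\HH^1_0(B)$ with trace $1$ on $D\e$ is an $\HH^1$-limit of functions from $\CC_0^\infty(B)$ equal to $1$ near $\overline{D\e}$.
\end{lemma}

\begin{proof}
After subtracting one such smooth function, we have to show that a function $v\in\HH^1_0(B)$ with zero trace on $D\e$ lies in $\HH_0^1(B\setminus\overline{D\e})$. As $\tilde D$ is Lipschitz, a partition of unity and small translations parallel to $\{z=0\}$ reduce this to the case where the trace vanishes on a neighbourhood of $\overline{D\e}$ in that hyperplane. Take $\chi\in\CC_0^\infty(B)$ equal to $1$ near $\overline{D\e}$ and supported sufficiently close to it. Then $\chi v\in\HH^1_0(B\setminus\{z=0\})$ and $(1-\chi)v\in\HH_0^1(B\setminus\overline{D\e})$.
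\end{proof}

\section{Proofs of the main results}\label{sec4}

\subsection{The exact corrector}

Consider the closed subspace
\[
\X=\{v\in\W:\ Pv=0,\ [v]\text{ is a.e.\ constant on }D\e\}
\]
of $\W$, and denote the constant by $j(v)$. By \eqref{poinc}, $\|\nabla v\|$ is an equivalent norm on $\X$, and $j$ is bounded by the trace theorem. The Riesz theorem gives a real-valued $w\e\in\X$ such that
\begin{equation}\label{riesz}
(\nabla v,\nabla w\e)=j(v)\quad\text{for all }v\in\X.\qquad\text{We set}\quad\beta\e:=j(w\e)=\|\nabla w\e\|^2 .
\end{equation}
If $u\in\HH^1(\Omega\e)$, then $u-Pu\in\X$ and $j(u-Pu)=-[Pu]$. Therefore, by \eqref{orth} and \eqref{poinc},
\begin{equation}\label{corr}
(\nabla u,\nabla w\e)=-[Pu]\quad\text{for all }u\in\HH^1(\Omega\e),\qquad \|w\e\|\le C\eps\beta\e^{1/2}.
\end{equation}

\begin{lemma}\label{lem-red}
With the convention $4/0=\infty$, one has
\[
\|R\e-R^{4/\beta\e}P\|\le\|V\e-V\|_\infty+C\eps .
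\]
\end{lemma}

\begin{proof}
Let $g\in\LL^2(\Omega)$, $f=R^{4/\beta\e}g$ and
\[
U=f-f'(0)w\e .
\]
On $D\e$ we have $[U]=[f]-\beta\e f'(0)=0$, so $U\in\HH^1(\Omega\e)$. For every $u\in\HH^1(\Omega\e)$, formulas \eqref{orth}, \eqref{corr} and \eqref{green} give
\[
(\nabla U,\nabla u)=(f',(Pu)')+f'(0)\overline{[Pu]}=(-f'',Pu)=(-f'',u).
\]
Hence $U\in\dom(\A\e)$ and
\[
(\A\e+\Id)U=-f''+(V\e+1)U=g+(V\e-V)f-(V\e+1)f'(0)w\e .
\]
Applying the contraction $R\e$, we obtain
\[
\|R\e g-f\|\le\|V\e-V\|_\infty\|f\|+(V_*+2)\,|f'(0)|\,\|w\e\| .
\]
Here $\|f\|\le\|g\|$, and \eqref{green} with $k=f$ gives $\beta\e|f'(0)|^2\le(g,f)\le\|g\|^2$. So $|f'(0)|\,\|w\e\|\le C\eps\|g\|$ by \eqref{corr}, and
\[
\|R\e P-R^{4/\beta\e}P\|\le\|V\e-V\|_\infty+C\eps .
\]
Finally, $\|R\e(\Id-P)\|=\|(\Id-P)R\e\|\le C\eps$ by \eqref{poinc}, because $\|\nabla R\e F\|\le\|F\|$ for all $F\in\LL^2(\Omega\e)$.
\end{proof}

\subsection{Comparison with the capacity}

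Fix $\rho>r$ with $\{|\tilde x|<\rho\}\subset\tilde S$, and let $\eps_0=(2\rho)^{-1}\min\{1,|L^-|,L^+\}$.

\begin{lemma}\label{lem-cap}
If $\eps<\eps_0$, then $|\beta\e-4/\gamma\e|\le C\ell\e$.
\end{lemma}

\begin{proof}
All functions in this proof are real-valued. Let $B=\{|x|<\rho\eps\}$ and $a=(\rho-r)/2$. Since $d\e\le\eps$, the closed ball of radius $a\eps$ about any point of $D\e$ lies in $B$. Put
\[
\kappa=\inf\left\{\|\nabla\psi\|^2:\ \psi\in\CC_0^\infty(B),\ \psi=1\text{ near }D\e\right\}.
\]
Clearly $\kappa\ge\gamma\e$. It therefore suffices to prove that
\begin{equation}\label{three}
\text{(a)}\ \ \frac4\kappa\le\beta\e+2\rho\eps,\qquad
\text{(b)}\ \ \beta\e\le\frac4\kappa+C\eps,\qquad
\text{(c)}\ \ \frac1{\gamma\e}\le\frac1\kappa+C\ell\e .
\end{equation}

\emph{Proof of} (a). Let $\psi$ be a test function for $\kappa$. Then $v=(\psi-P\psi)\sgn z$ belongs to $\X$, and $j(v)=2-2(P\psi)(0)$. Moreover, $P\psi$ vanishes at $z=\pm\rho\eps$. Using \eqref{riesz}, the Cauchy--Schwarz inequality and \eqref{orth}, we get
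\[
2=j(v)+2(P\psi)(0)\le\beta\e^{1/2}\|\nabla(\psi-P\psi)\|+(2\rho\eps)^{1/2}\|(P\psi)'\|
\le(\beta\e+2\rho\eps)^{1/2}\|\nabla\psi\| .
\]
Taking the infimum over $\psi$ gives (a).
\smallskip

\emph{A splitting for} (b) \emph{and} (c). Let $G\supset B$ be open, and let the trace of $u\in\HH^1(G)$ on $D\e$ be a constant $t\ge0$. In the rest of the proof norms are taken over $G$. Write $u=u_0+h$, where $u_0\in\HH^1_0(B)$ is extended by zero and $h$ is harmonic in $B$. Then $\|\nabla u\|^2=\|\nabla u_0\|^2+\|\nabla h\|^2$. Let $M=\sup_{D\e}|h|$. If $t>M$, the function $\min\{u_0/(t-M),1\}\in\HH_0^1(B)$ has trace $1$ on $D\e$, so $\kappa(t-M)^2\le\|\nabla u_0\|^2$ by Lemma~\ref{lem-dens}. Thus in all cases $t\le\kappa^{-1/2}\|\nabla u_0\|+M$. By the Cauchy--Schwarz inequality, for $\eta\ge0$,
\begin{equation}\label{split}
M^2\le\eta\|\nabla h\|^2\quad\Longrightarrow\quad t^2\le(\kappa^{-1}+\eta)\|\nabla u\|^2 .
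\end{equation}

\emph{Proof of} (b). Take $G=\tilde S\e\times(-2\rho\eps,2\rho\eps)$ and
\[
u(\tilde x,z)=w\e(\tilde x,|z|)-w\e(\tilde x,-|z|).
\]
This function is even in $z$, so it lies in $\HH^1(G)$. We have $t=\beta\e$ and $\|\nabla u\|^2\le4\beta\e$. Since $h=u$ outside $B$ and $Pw\e=0$, the function $h$ has mean zero on $\tilde S\e\times(\rho\eps,2\rho\eps)$. The Poincar\'e inequality on the fixed cylinder $\eps^{-1}G$ therefore gives $\|h\|\le C\eps\|\nabla h\|$. By the mean value property on balls of radius $a\eps$,
\[
M^2\le Cm\e\eps^{-n}\|h\|^2\le C\eps\|\nabla h\|^2 .
\]
Now \eqref{split} gives $\beta\e^2\le4\beta\e(\kappa^{-1}+C\eps)$, which implies (b).
\smallskip

\emph{Proof of} (c). Take $G=\R^n$, and let $u$ be a test function for $\capty(D\e)$, so that $t=1$. Then $h$ has compact support, which lies in the unit disc if $n=2$. Put $T=2$ if $n=2$ and $T=\infty$ otherwise. For $x\in D\e$, the mean value property on the sphere of radius $a\eps$ gives
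\[
h(x)=-\frac1{|\mathbb S^{n-1}|}\int_{\mathbb S^{n-1}}\int_{a\eps}^T\partial_s h(x+s\theta)\dd s\dd\theta .
\]
By the Cauchy--Schwarz inequality,
\[
M^2\le Cm\e\left(\int_{a\eps}^Ts^{1-n}\dd s\right)\|\nabla h\|^2\le C\ell\e\|\nabla h\|^2 .
\]
Now \eqref{split} gives $1\le(\kappa^{-1}+C\ell\e)\|\nabla u\|^2$. Taking the infimum over $u$ proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

Both $R\e$ and $R^\gamma P$ lie between $0$ and $\Id$, so the left-hand side of \eqref{main} is at most $1$.\footnote{For the same reason only the case $\|V\e-V\|_\infty<1$ matters. Hence one may take $V_*=1+\sup_\eps\|V\e\|_\infty$ in Theorem~\ref{th1}, and its constant is independent of $V$.} We may therefore assume that $\eps<\eps_0$. The function $\beta\mapsto\tau(4/\beta)=\beta/(1+\beta)$ is $1$-Lipschitz on $[0,\infty)$, so Lemma~\ref{lem-cap} gives $|\tau(4/\beta\e)-\tau(\gamma\e)|\le C\ell\e$. By Lemmas~\ref{lem-red} and~\ref{lem-1d},
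\begin{align*}
\|R\e-R^\gamma P\|&\le\|R\e-R^{4/\beta\e}P\|+\|R^{4/\beta\e}-R^\gamma\|\\
&\le\|V\e-V\|_\infty+C\left(\ell\e+|\tau(\gamma\e)-\tau(\gamma)|\right).
\end{align*}
This is \eqref{main}. Multiplying by $J\e$ on the right, using $\check J\e J\e=\Id$ and taking adjoints, we obtain \eqref{main2}.\qed

\subsection{Proofs of Proposition~\ref{prop} and Corollary~\ref{cor}}

Since $J\e$ is an isometry,
\[
\|R\e J\e-J\e R^\gamma\|\ge\|R^{\gamma\e}-R^\gamma\|-\|R\e J\e-J\e R^{\gamma\e}\| .
\]
Proposition~\ref{prop} follows from Lemma~\ref{lem-1d} and from \eqref{main2} with $\gamma\e$ in place of $\gamma$.

The operator $J\e R^\gamma\check J\e$ is unitarily equivalent to $R^\gamma\oplus0$. As $0\in\sigma(R^\gamma)$, it has the same spectrum as $R^\gamma$, and its non-zero eigenvalues have the same multiplicities. The Hausdorff distance between the spectra of two bounded self-adjoint operators is at most the norm of their difference \cite[Th.~V.4.10]{K66}. If $\Omega$ is bounded, both operators in \eqref{main} are compact and non-negative, and by the min-max principle the same bound holds for the difference of their $k$-th eigenvalues. Thus \eqref{main} implies Corollary~\ref{cor}.\qed

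\end{document}
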